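\documentclass[pra,onecolumn,10pt]{revtex4-1}
\usepackage{times,amssymb,amsfonts,amsmath,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Five-Dimensional Compatibility and Stratified Kempe Fibers for Two Qubits and a Third Party of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the three pairwise concurrences, the residual tangle, and the Kempe invariant of the qubit pair to belong to one pure $2\otimes2\otimes d$ state, for every $d\ge2$. The recent three-qubit theorem of Song, Zong, and Yang is the case $d=2$. The compatibility body grows strictly at $d=3$ and at $d=4$, and is constant afterwards. The conditions are in closed form, apart from one explicit two-variable maximum that is needed in an intermediate range of the Kempe coordinate. The projection onto the four tangles is in closed form for all $d$. Every Kempe fiber is an interval, and we determine exactly when it is a point. As a consequence, the three concurrences of any pure or mixed $2\otimes2\otimes d$ state sum to at most two, and for $d\ge4$ a continuous family attains this bound.
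\end{abstract}

\maketitle

\section{Introduction}

The amounts of entanglement shared by different parts of a quantum system restrict one another. A monogamy inequality expresses one such restriction. The compatibility problem asks for all of them: which lists of values actually come from a single state?

For three qubits, the basic restriction is the Coffman--Kundu--Wootters (CKW) relation~\cite{CKW}. Allen, Bucicovschi, and Meyer~\cite{Allen} found the exact region of the three pairwise concurrences and the three-tangle of a pure state. The remaining continuous invariant is that of Kempe~\cite{Kempe,Sudbery,Acin}. Its range was obtained for symmetric states in Ref.~\cite{Meill}, and Song, Zong, and Yang~\cite{Song} gave the full five-dimensional compatibility body. At fixed tangles, the Kempe invariant orders states by their response to depolarization~\cite{SongNoise} and by their control power in teleportation~\cite{Shin}.

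These exact results require the third party to be a qubit, so that the marginal of the other two has rank at most two. This generically fails for a pair of qubits in a larger register or in contact with an environment. For $2\otimes2\otimes d$ systems there are monogamy inequalities~\cite{OV,Zhu} and a formula for the qubit--qudit concurrences~\cite{Hildebrand,HU}. To our knowledge, neither the four- nor the five-dimensional region has been determined for any $d>2$.

In this paper we determine both regions for all $d$ and classify the fibers of the projection from one to the other. The three-qubit lower bounds on the Kempe invariant hold in every dimension, while the upper bound depends on $d$. We start from the Lorentz normal form of Verstraete, Dehaene, and De~Moor~\cite{VDD} and the convex-roof method of Hildebrand~\cite{Hildebrand} and of Hellmund and Uhlmann~\cite{HU}. The main new step reduces the problem to the singular values of a real $2\times2$ matrix.

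\section{Five-Dimensional Compatibility Body}

Consider a pure state of two qubits $A,B$ and a $d$-level system $C$. The concurrence of a pair is the convex roof of $2\sqrt{\det\rho_Q}$, where $Q$ is a qubit of that pair. As in Ref.~\cite{Song}, the coordinates are
\begin{gather}
x=C_{AB}^2,\qquad y=C_{AC}^2,\qquad z=C_{BC}^2,\qquad t=4\det\rho_A-x-y,\\
\kappa=3\Tr[(\rho_A\otimes\rho_B)\rho_{AB}]-\Tr\rho_A^3-\Tr\rho_B^3 .
\end{gather}
The residual tangle $t$ is symmetric in $A$ and $B$ (Lemma~\ref{lem:coord}) and is the three-tangle when $d=2$. For $d>2$ the expression for $\kappa$ depends on the chosen pair, and we always use the qubit pair. Put
\begin{gather}
\mu=\tfrac43(\kappa-1)+x+y+z+t,\qquad p=\sqrt{xyz},\qquad q=\sqrt{(t+x)(t+y)(t+z)},\\
F_-=t^2+(x+y+z-1)t+xy+xz+yz-2p,
\end{gather}
so that $(t+p)^2-q^2=-tF_-$. Theorem~1 of Ref.~\cite{Song} states that a tuple is realized by a pure three-qubit state if and only if
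\begin{equation}
0\le x,y,z,t\le1,\qquad F_-\le0,\qquad \max\{-p,q-t\}\le\mu\le p .
\label{eq:qubit}
\end{equation}

For general $d$, write
\begin{equation}
c=\sqrt x,\qquad w=\sqrt{x+t},\qquad r=\mu/\sqrt{yz}\quad(yz>0).
\end{equation}
The dimension enters only through the number $R_d$ given by
\begin{equation}
\begin{array}{c|ccc}
R_d&\ d=2\ &\ d=3\ &\ d\ge4\\ \hline
c>0&c&2w-c&3w-2c\\
c=0&0&3w&+\infty
\end{array}
\end{equation}
For $w<1$, define
\begin{equation}
\alpha_0=\sqrt{\frac{y}{1-w^2}},\qquad \beta_0=\sqrt{\frac{z}{1-w^2}},\qquad
r_\pm=\alpha_0\beta_0\pm w\sqrt{(1-\alpha_0^2)(1-\beta_0^2)} .
\end{equation}
These numbers factor the three-qubit boundary:
\begin{equation}
F_-=(1-w^2)(c-r_-)(c-r_+).
\label{eq:factor}
\end{equation}

One more quantity is needed when $yz>0$. Complete $\alpha_0,\beta_0$ to real unit vectors $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ and $\beta=(\beta_0,\beta_1,\beta_2)$ with $\alpha_2,\beta_2\ge0$. Let $\gamma=\alpha_0\beta_0+w\alpha_1\beta_1$ and $m\in[-w,w]$. We call the triple $(\alpha,\beta,m)$ \emph{admissible} if
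\begin{equation}
r=\gamma+m\alpha_2\beta_2,\qquad
\Delta:=\gamma^2-w^2(1-\alpha_2^2)(1-\beta_2^2)\ge0 .
\label{eq:adm}
\end{equation}
Let $L=L(w,y,z,r)$ be the maximum, over the compact set of admissible triples, of
\begin{equation}
\ell=\min_\pm\sqrt{(r\mp m)^2+(w^2-m^2)(\alpha_2\mp\beta_2)^2}.
\label{eq:ell}
\end{equation}

\begin{theorem}[Five-dimensional compatibility in every dimension]
\label{thm:main}
Let $d\ge2$. A tuple $(x,y,z,t,\kappa)$ with $yz>0$ is realized by a pure $2\otimes2\otimes d$ state if and only if
\begin{gather}
x,y,z,t\ge0,\qquad x+t+\max\{y,z\}\le1,\label{eq:base}\\
\max\{-p,q-t\}\le\mu\le R_d\sqrt{yz},\label{eq:A}\\
r_-\le r\le r_+,\label{eq:B}\\
L\ge w-c\quad\text{if }\ c<r<w .\label{eq:C}
\end{gather}
A tuple with $yz=0$ is realized if and only if Eq.~\eqref{eq:base} holds, $\mu=0$, and $F_-\le0$.
\end{theorem}

Appendices~\ref{app:lorentz} and \ref{app:reduction} derive the reduction. Appendix~\ref{app:proof} proves the theorem and constructs realizing states. Only Eq.~\eqref{eq:C} is not in closed form. Appendix~\ref{app:extremal} shows that it cannot be dropped and locates the maximizers on the part of the boundary that it defines.

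For $d=2$, Eq.~\eqref{eq:C} is void and Eq.~\eqref{eq:A} is the interval in Eq.~\eqref{eq:qubit}. The proof also shows that, for every $d$, the three-qubit body is exactly the part of the full body with $\mu\le p$.

\section{Stratified Structure of the Tangle Region}

Let $\Omega_4^{(d)}$ be the set of reachable points $(x,y,z,t)$. Eliminating $\kappa$ removes $L$ and extends the theorem of Ref.~\cite{Allen} in closed form.

\begin{corollary}[Four-dimensional region]
\label{cor:four}
A point with $w<1$ lies in $\Omega_4^{(d)}$ if and only if Eq.~\eqref{eq:base} holds and
\begin{equation}
r_-\le R_d,\qquad c\le r_+ .
\label{eq:four}
\end{equation}
For $w=1$, Eq.~\eqref{eq:base} alone is necessary and sufficient.
\end{corollary}

By Eq.~\eqref{eq:factor}, the surface $F_-=0$ has two sheets. The sheet $c=r_+$ bounds the region in every dimension, whereas $c=r_-$ is replaced by $R_d=r_-$. If $y=z=1-w^2>0$, then $r_\pm=1$ and Eq.~\eqref{eq:four} reads $R_d\ge1$. Hence
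\begin{equation}
\Omega_4^{(2)}\subsetneq\Omega_4^{(3)}\subsetneq\Omega_4^{(4)}=\Omega_4^{(5)}=\cdots .
\end{equation}

The Kempe fiber over a point of $\Omega_4^{(d)}$ is the set of values of $\mu$ compatible with that point.

\begin{corollary}[Stratified Kempe fibers]
\label{cor:fiber}
Let $d\ge3$. Every Kempe fiber is a closed interval. It is a single point if and only if at least one of the following holds:
\begin{equation}
tyz=0,\qquad x+t+\max\{y,z\}=1,\qquad c=r_+,\qquad r_-=R_d .
\label{eq:rigid}
\end{equation}
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. For three qubits the fiber is a point exactly when $txyz=0$ or $F_-=0$~\cite{Song}. Two of those strata, $x=0$ and $c=r_-$, thus generically regain a continuous degree of freedom once $C$ is a qutrit.

As an example, take $x=y=z=1/9$ and $t=1/3$, the point studied in Ref.~\cite{Shin}. Here $r_+=11/15$ lies between $w=2/3$ and $R_3=1$. The exact range of $\kappa$ is $[17/36,19/36]$ for $d=2$ and $[17/36,101/180]$ for $d\ge3$. The Kempe invariant can therefore certify that $C$ is not a qubit even when the four tangles cannot.

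\section{Transfer to Multiqubit and Mixed States}

Take two qubits of a pure $N$-qubit state and let $C$ be the rest. For every $N\ge4$, the exact compatibility conditions are those above with $d=4$. Since concurrence is convex, these conditions also constrain mixed states.

\begin{corollary}[Sharp bound on the total concurrence]
\label{cor:sum}
Every pure or mixed $2\otimes2\otimes d$ state satisfies
\begin{equation}
C_{AB}+C_{AC}+C_{BC}\le2 .
\end{equation}
For $d\ge4$, equality is attained for every $C_{AB}\in[2/5,2/3]$.
\end{corollary}

It suffices to treat pure states, and the cases $c=0$ and $w=1$ follow from Eq.~\eqref{eq:base}. Otherwise write $\alpha_0=\cos(\phi+\theta)$, $\beta_0=\cos(\phi-\theta)$, and $X=(1-w)\cos^2\theta$. Then $r_-=(1+w)\cos^2\phi-1+X$, and Eq.~\eqref{eq:four} gives $r_-\le3w-2c\le3-3X-2c$. Thus
\begin{equation}
(\sqrt y+\sqrt z)^2=4X(1+r_--X)\le4X(4-2c-4X)\le(2-c)^2 .
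\end{equation}
For equality, take $w=(2+c)/4$ and $\sqrt y=\sqrt z=1-c/2$. These values satisfy Corollary~\ref{cor:four} when $2/5\le c\le2/3$. The endpoint $c=2/3$ is realized by the $W$ state, which is the known maximizer for three qubits~\cite{DVC}.

The argument for the lower bound in Eq.~\eqref{eq:A} also applies to the concurrence of assistance $C_a$, the concave roof of the concurrence. For every pure $2\otimes2\otimes d$ state it gives
\begin{equation}
C_{AB}^2+C_a^2(\rho_{AC})\le4\det\rho_A
\label{eq:assist}
\end{equation}
(Appendix~\ref{app:proof}). Reference~\cite{Zhu} describes the relation among these three quantities as an open problem and obtains Eq.~\eqref{eq:assist} under an additional hypothesis on $\rho_{AC}$.

\section{Discussion and Conclusion}

We have removed the assumption that the third party is a qubit from the five-dimensional compatibility theorem. Three nested bodies result, for $d=2$, $d=3$, and $d\ge4$. They differ only in one upper bound on the reduced Kempe coordinate, so the five coordinates determine the smallest dimension in which they can be realized.

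For $d>2$ these coordinates do not determine the local-unitary orbit, which has nine continuous parameters when $d\ge4$. We have not obtained a closed formula for $L$. The exact region for mixed tripartite states also remains open; Corollary~\ref{cor:sum} gives one of its supporting planes.

\appendix

\section{Lorentz Normal Form and the Reduced Kempe Coordinate}
\label{app:lorentz}

Pure $2\otimes2\otimes d$ states are the purifications of two-qubit states $\rho=\rho_{AB}$ of rank at most $d$. Let $\lambda_1\ge\dots\ge\lambda_4$ be the singular values of $\sqrt\rho^{\,T}(\sigma_2\otimes\sigma_2)\sqrt\rho$. Then $c=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$~\cite{Wootters}, and $\lambda_j=0$ for $j>d$.

For $e,f\in\mathbb R^4$ put $\hat e=e_0I+\sum_{j=1}^3e_j\sigma_j$ and $\langle e,f\rangle=e_0f_0-\sum_{j=1}^3e_jf_j$, so that $\det\hat e=\langle e,e\rangle$. Let $D=\diag(s_0,s_1,s_2,s_3)$ with $s_0\ge s_1\ge|s_2|,|s_3|$. The operator $\rho_D=\frac14(s_0I\otimes I-\sum_js_j\sigma_j\otimes\sigma_j)$ satisfies $\Tr[\rho_D\,\hat e\otimes\hat f]=\langle e,Df\rangle$ and has eigenvalues
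\begin{equation}
\tfrac14[s_0+s_1\pm(s_2+s_3)],\qquad \tfrac14[s_0-s_1\pm(s_2-s_3)].
\label{eq:weights}
\end{equation}
Suppose that these are nonnegative and that $u,v\in\mathbb R^4$ satisfy $u_0,v_0>0$ and
\begin{equation}
\langle u,u\rangle=\langle v,v\rangle=\langle u,Dv\rangle=1 .
\label{eq:norm}
\end{equation}
Choose $g_A,g_B\in SL(2,\mathbb C)$ with $g_A^\dagger g_A=\hat u$ and $g_B^\dagger g_B=\hat v$. Then
\begin{equation}
\rho=(g_A\otimes g_B)\rho_D(g_A\otimes g_B)^\dagger
\label{eq:normal}
\end{equation}
is a state of the same rank as $\rho_D$, and its $\lambda_j$ are the numbers~\eqref{eq:weights}. Conversely, every full-rank two-qubit state has this form with $s_0>s_1\ge s_2\ge|s_3|$~\cite{VDD}.

\begin{lemma}
\label{lem:coord}
The five coordinates are continuous functions of $\rho$, and $C_{AC}$ is concave in $\rho$. Moreover,
\begin{equation}
w=\lambda_1+\lambda_2-\lambda_3-\lambda_4,\qquad 4\det\rho_A=w^2+y,\qquad 4\det\rho_B=w^2+z .
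\label{eq:w}
\end{equation}
For a state of the form~\eqref{eq:normal}, $w=s_1$ and
\begin{equation}
y=\langle v,(D^2-w^2)v\rangle,\qquad z=\langle u,(D^2-w^2)u\rangle,\qquad \mu=\langle u,D(D^2-w^2)v\rangle .
\label{eq:moments}
\end{equation}
\end{lemma}

\paragraph{Concurrences.}
This step is the method of Refs.~\cite{Hildebrand,HU}. Pure-state decompositions of $\rho_{AC}$ correspond to rank-one measurements $\{E_i\}$ on $B$~\cite{HJW}, so
\begin{equation}
C_{AC}=\min_{\{E_i\}}\sum_i2\sqrt{\det\Tr_B[\rho(I\otimes E_i)]}.
\label{eq:povm}
\end{equation}
By Carath\'eodory's theorem a bounded number of outcomes suffices, which gives continuity. Concavity follows from that of $\sqrt{\det}$ on positive $2\times2$ matrices.

For the state~\eqref{eq:normal}, set $\hat f_i=g_B^\dagger E_ig_B$. The $f_i$ are arbitrary future null vectors with sum $v$. The $i$th term of Eq.~\eqref{eq:povm} is $\langle Df_i,Df_i\rangle^{1/2}=\|f_i\|$, where $\|f\|^2=\langle f,(D^2-s_1^2)f\rangle$. This quadratic form is positive semidefinite, so the sum is at least $\|v\|$. The vector $v$ is a convex combination of the null vectors $(v_0,\pm\sqrt{1+v_1^2},v_2,v_3)$, each of seminorm $\|v\|$. Hence $y=\|v\|^2$. Since $4\det\rho_A=\langle Dv,Dv\rangle$, we get $w=s_1$. The same argument applies to $z$, and Eq.~\eqref{eq:w} extends to all states by continuity.

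\paragraph{Kempe coordinate.}
Let $\bm a,\bm b$ be the Bloch vectors and $T$ the correlation matrix of $\rho$. Then $\kappa=\frac14+\frac34\bm a^TT\bm b$, and Eq.~\eqref{eq:w} gives
\begin{equation}
\mu+w^2=1-|\bm a|^2-|\bm b|^2+\bm a^TT\bm b=4\Tr[\rho\,(I-\rho_A)\otimes(I-\rho_B)].
\label{eq:bloch}
\end{equation}
As $I-\rho_A$ is the adjugate of $\rho_A$, we have $g_A^\dagger(I-\rho_A)g_A=\frac12\widehat{Dv}$, and likewise $g_B^\dagger(I-\rho_B)g_B=\frac12\widehat{Du}$. The right side of Eq.~\eqref{eq:bloch} is therefore $\langle u,D^3v\rangle$.\hfill$\square$

\section{Reduction to a Real $2\times2$ Matrix}
\label{app:reduction}

In this appendix, $yz>0$ and Eq.~\eqref{eq:base} holds. Put $\nu=\sqrt{w^2-m^2}$ and
\begin{equation}
H=\begin{pmatrix}r&\nu\beta_2\\-\nu\alpha_2&m\end{pmatrix},
\label{eq:H}
\end{equation}
with singular values $h_+\ge h_-$. Using $h_+^2+h_-^2=\Tr HH^T$, $h_+h_-=|\det H|$, and $\gamma=r-m\alpha_2\beta_2$, one finds
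\begin{equation}
\ell=h_+-h_-,\qquad \det H=\gamma m+w^2\alpha_2\beta_2,\qquad \det(HH^T-w^2)=-\nu^2\Delta .
\label{eq:Hfacts}
\end{equation}
An admissible triple thus has $h_+\ge w\ge h_-$. In particular, $\det H=0$ implies $\ell\ge w$.

\begin{lemma}
\label{lem:red}
(i) The coordinates of any state have an admissible triple with $\ell\ge w-c$.
(ii) If $w>0$ and a tuple has an admissible triple with $\ell=w-c$, then it is realized with $d=3$.
\end{lemma}

\paragraph{Matrix form of the normalization.}
Consider $s_0>s_1=w>s_2\ge0$ and $u_3=v_3=0$. By Eq.~\eqref{eq:moments}, prescribing $y$ and $z$ means that
\begin{equation}
\binom{\sqrt{s_0^2-w^2}\,u_0}{\sqrt{w^2-s_2^2}\,u_2}=O_1^T\binom{\sqrt z}{0},\qquad
\binom{\sqrt{s_0^2-w^2}\,v_0}{\sqrt{w^2-s_2^2}\,v_2}=O_2^T\binom{\sqrt y}{0}
\label{eq:frames}
\end{equation}
for orthogonal matrices $O_1,O_2$. The matrix $H=O_1\diag(s_0,s_2)O_2^T$ then has $H_{11}=\mu/\sqrt{yz}$, and
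\begin{gather*}
u_0^2-u_2^2=z[(HH^T-w^2)^{-1}]_{11},\qquad v_0^2-v_2^2=y[(H^TH-w^2)^{-1}]_{11},\\
s_0u_0v_0-s_2u_2v_2=\sqrt{yz}\,[H(H^TH-w^2)^{-1}]_{11}.
\end{gather*}
If $H$ has the form~\eqref{eq:H} and $\gamma=r-m\alpha_2\beta_2$, these three matrix elements are $(1-\alpha_2^2)/\Delta$, $(1-\beta_2^2)/\Delta$, and $\gamma/\Delta$. Equation~\eqref{eq:norm} becomes
\begin{equation}
z(1-\alpha_2^2)=\Delta(1+u_1^2),\qquad y(1-\beta_2^2)=\Delta(1+v_1^2),\qquad \sqrt{yz}\,\gamma=\Delta(1+wu_1v_1).
\label{eq:three}
\end{equation}

\paragraph{Proof of (i): passage to a real state.}
By compactness, the conclusion is preserved under limits with $yz>0$. We may therefore assume that $\rho$ has full rank and $w>0$.

Define $M$ by $\Tr[\rho\,\hat e\otimes\hat f]=\langle e,Mf\rangle$, and let $M^\sharp$ be its Lorentz adjoint. Call unit vectors $(e,f)$ a singular pair with value $s$ if $Mf=se$ and $M^\sharp e=sf$. The form~\eqref{eq:normal} amounts to two proper orthochronous frames made of singular pairs with values $s_0,\dots,s_3$. In these frames, $u$ and $v$ are the coordinates of $(1,0,0,0)$.

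Let $(e,f)$ be the spacelike pair with value $s_1=w$. Use local unitaries to remove the $\sigma_2$ components of $\bm a$ and $e$, and of $\bm b$ and $f$. The full-rank state $\bar\rho=(\rho+\rho^*)/2$ has the same $\bm a$, $\bm b$, and $\bm a^TT\bm b$ as $\rho$. Its map is $\bar M=(M+JMJ)/2$, where $J$ reflects the $\sigma_2$ axis. Hence $(e,f)$ is still a singular pair with value $w$. The $\sigma_2$ axis gives a second spacelike singular pair, orthogonal to the first.

The top eigenvalue of $\bar M^\sharp\bar M$ is simple and has a timelike eigenvector. Both pairs therefore belong to the Euclidean $3\times3$ block of $\bar M$ orthogonal to the timelike pair. The norm of that block is $w(\bar\rho)$, so $w(\bar\rho)\ge w$. Concavity of $C_{AC}$ and Eq.~\eqref{eq:w} give the reverse inequality. Thus $\bar\rho$ has the same $w,y,z,\mu$ as $\rho$. By convexity, its concurrence is at most $c$.

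Complete the two pairs to a singular value decomposition of the block. Put the $\sigma_2$ axis last and use its signs to orient the frames. This writes $\bar\rho$ in the form~\eqref{eq:normal} with $s_0>s_1=w\ge s_2\ge0$ and $u_3=v_3=0$. Positivity of the numbers~\eqref{eq:weights} gives $s_3\ge w+s_2-s_0$. Wootters' formula then gives
\begin{equation}
c\ge\tfrac12(w+s_2+s_3-s_0)\ge w-(s_0-s_2).
\end{equation}
It remains to find an admissible triple with $\ell=s_0-s_2$. We may assume $s_2<w$, since otherwise we can lower $s_2$ slightly, renormalize, and take a limit.

\paragraph{Proof of (i): the triple.}
Form $H$ from Eq.~\eqref{eq:frames}. Since $\det(HH^T-w^2)<0$ and $u_0^2-u_2^2>0$, we have $H_{21}^2+H_{22}^2<w^2$. After sign changes of its second row and column, $H$ has the form~\eqref{eq:H} with $|m|<w$ and $\alpha_2,\beta_2\ge0$. Put $\gamma=r-m\alpha_2\beta_2$. Then $\Delta>0$ and Eq.~\eqref{eq:three} holds. Inserting it into the definition of $\Delta$ gives
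\[
E:=yz/\Delta=1-w^2+2wu_1v_1-w^2(u_1^2+v_1^2).
\]
Set $\alpha_1=\alpha_0(u_1-wv_1)/\sqrt E$ and $\beta_1=\beta_0(wu_1-v_1)/\sqrt E$. We have the identities
\begin{gather*}
E+(u_1-wv_1)^2=(1-w^2)(1+u_1^2),\qquad E+(wu_1-v_1)^2=(1-w^2)(1+v_1^2),\\
E+w(u_1-wv_1)(wu_1-v_1)=(1-w^2)(1+wu_1v_1).
\end{gather*}
With Eq.~\eqref{eq:three}, they show that $\alpha,\beta$ are unit vectors and that $\gamma=\alpha_0\beta_0+w\alpha_1\beta_1$. The triple is admissible and has $\ell=s_0-s_2$.

\paragraph{Proof of (ii).}
For unit vectors $\alpha,\beta$,
\begin{equation}
\Delta=(1-w^2)\alpha_0^2\beta_0^2+2w\alpha_0\beta_0\alpha_1\beta_1-w^2(\alpha_0^2\beta_1^2+\beta_0^2\alpha_1^2).
\label{eq:Delta}
\end{equation}
First take any admissible triple with $\Delta>0$, $|m|<w$, and $\ell\le2w$. Then $h_+>w>h_-$. Choose
\begin{equation}
D=\diag(h_+,w,h_-,w-\ell),\qquad
u_1=\frac{\beta_0\alpha_1-w\alpha_0\beta_1}{\sqrt\Delta},\qquad
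v_1=\frac{w\beta_0\alpha_1-\alpha_0\beta_1}{\sqrt\Delta}.
\end{equation}
Set $u_3=v_3=0$, and obtain the other components from Eq.~\eqref{eq:frames} and a singular value decomposition of $H$. Equation~\eqref{eq:Delta} gives Eq.~\eqref{eq:three}, and hence Eq.~\eqref{eq:norm}. The latter forces $u_0v_0>0$, so a common sign change makes $u_0,v_0>0$. The eigenvalues~\eqref{eq:weights} are
\[
(w+h_-)/2,\qquad \ell/2,\qquad (h_+-w)/2,\qquad 0 .
\]
We obtain a state of rank at most three with the given $w,y,z,r$ and with concurrence $\max\{0,w-\ell\}$.

Now take the triple in (ii). Multiply $\alpha_1,\beta_1,m$ by $1-\epsilon$ and adjust $\alpha_2,\beta_2,r$ accordingly. For small $\epsilon>0$ we have $\Delta>0$ by Eq.~\eqref{eq:Delta}, $|m|<w$, and $\ell\le2w$. Any limit point of the resulting states as $\epsilon\to0$ realizes the tuple.\hfill$\square$

\begin{lemma}
\label{lem:conn}
If $w>0$ and Eq.~\eqref{eq:B} holds, the admissible triples form a connected set that contains a triple with $|m|=w$.
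\end{lemma}

\paragraph{Proof.}
Put $\zeta=(r-\alpha_0\beta_0)/w$. A point $(\alpha_1,\beta_1)$ of the rectangle $\alpha_1^2\le1-\alpha_0^2$, $\beta_1^2\le1-\beta_0^2$ extends to an admissible triple exactly when $\Delta\ge0$ and $|r-\gamma|\le w\alpha_2\beta_2$. The second condition reads
\[
(1-\beta_0^2)\alpha_1^2+(1-\alpha_0^2)\beta_1^2-2\zeta\alpha_1\beta_1\le(1-\alpha_0^2)(1-\beta_0^2)-\zeta^2 .
\]
By Eqs.~\eqref{eq:B} and \eqref{eq:Delta}, each condition bounds a quadratic form by a nonnegative constant. The allowed points thus form a set that is star-shaped about the origin. Above each of them, $m$ is either unique or arbitrary in $[-w,w]$. A compact set that maps continuously onto a connected set with connected fibers is connected, which proves the first claim.

On the ray
\begin{equation}
(\alpha_1,\beta_1)=k(\alpha_0,\beta_0),\qquad k\ge0,
\label{eq:ray}
\end{equation}
we have $\Delta=(1-w)\alpha_0^2\beta_0^2(1+w+2wk^2)>0$. The function $w\alpha_2\beta_2-|r-\gamma|$ is nonnegative at $k=0$ and nonpositive where the ray leaves the rectangle. At a zero of this function, $m=w$ or $m=-w$ is admissible.\hfill$\square$

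\section{Proof of Theorem~\ref{thm:main}}
\label{app:proof}

\paragraph{Necessity.}
Equation~\eqref{eq:base} follows from Eq.~\eqref{eq:w}. We next prove
\begin{equation}
\max\{-p,q-t\}\le\mu\le s_0\sqrt{yz},\qquad s_0=w+2\lambda_3+2\lambda_4 .
\label{eq:universal}
\end{equation}
By continuity, it suffices to treat the ordered normal form of a full-rank state. For $j=0,2,3$ put $U_j=|s_j^2-w^2|^{1/2}u_j$ and $V_j=|s_j^2-w^2|^{1/2}v_j$. Equation~\eqref{eq:moments} gives
\[
z=\sum_jU_j^2,\qquad y=\sum_jV_j^2,\qquad \mu=\sum_js_jU_jV_j ,
\]
and the upper bound is the Cauchy--Schwarz inequality. Also $|s_3|\le s_2=\lambda_1-\lambda_2+\lambda_3-\lambda_4\le c+s_0-w$. Therefore
\[
\sum_{j=2,3}|s_jU_jV_j|\le c\sqrt{yz}+(s_0-w)w^2u_0v_0\le p+s_0U_0V_0 ,
\]
which gives $\mu\ge-p$.

If $c>0$, then $s_3=c+2\lambda_4$. So $|s_j|\ge c$ for all $j$ in every case, and the map $f\mapsto\tilde f=(D^2-c^2)^{1/2}f$ sends the future cone into itself. We have $\langle\tilde u,\tilde u\rangle=t+z$ and $\langle\tilde v,\tilde v\rangle=t+y$. The reversed Cauchy--Schwarz inequality gives
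\[
\mu+t=\langle\tilde u,D\tilde v\rangle\ge w\Big(\tilde u_0\tilde v_0-\sum_{j=1}^3|\tilde u_j\tilde v_j|\Big)\ge w\sqrt{(t+y)(t+z)}=q .
\]
This proves Eq.~\eqref{eq:universal}. The same map proves Eq.~\eqref{eq:assist}. Indeed, for any measurement the sum in Eq.~\eqref{eq:povm} equals $\sum_i\langle\tilde f_i,\tilde f_i\rangle^{1/2}$, which is at most $\sqrt{t+y}$ by the reversed triangle inequality. This bound also extends by continuity.

If $c>0$, then $2\lambda_2=w-c$. Hence $s_0\le3w-2c$, and $s_0\le2w-c$ when $\lambda_4=0$. If $c=0$ and $\lambda_4=0$, then $\lambda_3\le w$ and $s_0\le3w$. This gives Eq.~\eqref{eq:A} for $d\ge3$. For $d=2$ it is part of Eq.~\eqref{eq:qubit}.

Lemma~\ref{lem:red}(i) gives Eq.~\eqref{eq:C}. It also gives Eq.~\eqref{eq:B}, by the Cauchy--Schwarz inequality applied to $r-\alpha_0\beta_0=w\alpha_1\beta_1+m\alpha_2\beta_2$.

\paragraph{Sufficiency for $yz>0$.}
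We distinguish four ranges of $r$. In the last three, $r>c$ and so $d\ge3$. The lower bound in Eq.~\eqref{eq:A} is used only in the first.

(1) Let $r\le c$, so that $\mu\le p$. If $t>0$, then $q-t\le p$ gives $F_-\le0$. If $t=0$, then $q=p$ forces $r=c$, and Eqs.~\eqref{eq:factor} and \eqref{eq:B} give $F_-\le0$. By Eq.~\eqref{eq:qubit}, three qubits realize the tuple.

(2) Let $c<r<w$. A triple with $|m|=w$ has $\ell=w-r<w-c$. By Lemma~\ref{lem:conn} and Eq.~\eqref{eq:C}, some admissible triple has $\ell=w-c$. Lemma~\ref{lem:red}(ii) applies.

(3) Let $r>c$ and $w\le r\le2w-c$, so that $w>0$. Take $\alpha_2=0$, and use Eq.~\eqref{eq:B} to choose $\beta$ with $\gamma=r$. Then $\Delta\ge r^2-w^2\ge0$, and every $m$ is admissible. At $m=w$ we have $\ell=r-w\le w-c$, while at $m=0$ we have $\ell\ge r\ge w$. Lemma~\ref{lem:red}(ii) applies at an intermediate value.

(4) Let $2w-c<r\le R_d$. Take
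\[
D=\diag(r,w,w,s_3),\qquad
s_3=\begin{cases}r-2w+2c,&c>0,\\ \max\{2w-r,-w\},&c=0.\end{cases}
\]
Then $|s_3|\le w$, the numbers~\eqref{eq:weights} are nonnegative, and the concurrence is $c$. For $d=3$ this case occurs only if $c=0$ and $r\le3w$, and then one eigenvalue vanishes, as required.

Put $\delta=r^2-w^2>0$. Since $r^2\le r_+^2\le\alpha_0^2+w^2(1-\alpha_0^2)=w^2+y$, we have $\delta\le y$, and likewise $\delta\le z$. Choose unit timelike vectors with $u_0=\sqrt{z/\delta}$, $v_0=\sqrt{y/\delta}$, and $u_3=v_3=0$. They give the required $y,z,\mu$ in Eq.~\eqref{eq:moments}. If $\phi$ is the angle between their spatial parts, the condition $\langle u,Dv\rangle=1$ reads
\[
\mu-\delta=w\sqrt{(y-\delta)(z-\delta)}\,\cos\phi .
\]
It has a solution because
\[
w^2(y-\delta)(z-\delta)-(\mu-\delta)^2=\delta(1-w^2)(r_+-r)(r-r_-)\ge0 .
\]

\paragraph{Degenerate sector.}
Let $yz=0$. Equation~\eqref{eq:universal} gives $\mu=0$ and $t\ge q$, so $F_-\le0$ if $t>0$. If $t=x=0$, then $F_-=0$. If $t=0<x$, then $\lambda_2=0$. By Sylvester's rank inequality, at least $2\operatorname{rank}\rho-4$ of the $\lambda_j$ are nonzero. Thus $\operatorname{rank}\rho\le2$, and Eq.~\eqref{eq:qubit} gives $F_-\le0$. Conversely, Eq.~\eqref{eq:base}, $\mu=0$, and $F_-\le0$ imply Eq.~\eqref{eq:qubit}.\hfill$\square$

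\section{Proofs of Corollaries~\ref{cor:four} and \ref{cor:fiber}}
\label{app:cor}

For $yz=0$, both corollaries follow from the last part of Theorem~\ref{thm:main} and Eq.~\eqref{eq:factor}; note that $w=1$ forces $y=z=0$ and $F_-=0$. For $w=0<yz$ they follow because $r_-=r_+=\sqrt{yz}$ and Eq.~\eqref{eq:C} is void. From now on assume Eq.~\eqref{eq:base} and $wyz>0$.

\paragraph{The fiber is an interval.}
Fix $\alpha,\beta$ with $\Delta\ge0$, and regard $r=\gamma+m\alpha_2\beta_2$ and $\ell$ as functions of $m\in[-w,w]$. Put $P=\sqrt{(1-\alpha_2^2)(1-\beta_2^2)}\le1-\alpha_2\beta_2$. Since $\gamma>-wP$, the condition $\Delta\ge0$ means $\gamma\ge wP$. Where $\det H\ne0$,
\[
\frac12\frac{d\ell^2}{dm}=mP^2-\gamma\,(\operatorname{sgn}\det H-\alpha_2\beta_2).
\]
Thus $\ell$ is nondecreasing where $\det H<0$ and nonincreasing where $\det H>0$. By Eq.~\eqref{eq:Hfacts}, $\det H$ increases with $m$, equals $-w\,r(-w)$ at $m=-w$, and is nonnegative at $m=0$.

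It follows that $\{m:r\le c\}\cup\{m:\ell\ge w-c\}$ is a nonempty interval:
\begin{itemize}
\item If $r(-w)\le0$, then $\ell$ is nonincreasing. Both sets are initial segments of $[-w,w]$, and the first is nonempty.
\item If $0<r(-w)\le c$, then $\ell(-w)=w-r(-w)\ge w-c$. Both sets are intervals containing $-w$.
\item If $r(-w)>c$, the first set is empty. The second is an interval containing the zero of $\det H$.
\end{itemize}
The points $(\alpha_1,\beta_1)$ with $\Delta\ge0$ form a star-shaped set. As in Lemma~\ref{lem:conn}, the triples with $\Delta\ge0$ that satisfy $r\le c$ or $\ell\ge w-c$ then form a compact connected set. Their values of $r$ fill a nonempty closed interval $I$, on which Eqs.~\eqref{eq:B} and \eqref{eq:C} hold. By Lemma~\ref{lem:red}(i), $I$ contains every realized value of $r$. The fiber is therefore the intersection of $\sqrt{yz}\,I$ with the interval~\eqref{eq:A}.

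\paragraph{Nonempty fibers.}
A realized tuple has $r_-\le r\le R_d$. If $r>c$, then $c<r_+$. If $r\le c$, case (1) gives $F_-\le0$, and again $c\le r_+$.

Conversely, assume Eq.~\eqref{eq:four}. If $r_-\le c$, then $F_-\le0$ and three qubits realize the point. Otherwise $d\ge3$ and $R_d\ge w$. Choose $r=\max\{w,r_-\}$ if $r_+\ge w$, and any $r\in I$ if $r_+<w$. Then $c<r\le R_d$, and Eqs.~\eqref{eq:B} and \eqref{eq:C} hold. One of the cases (2)--(4) provides a state.

\paragraph{One-point fibers.}
If $t=0$, then $R_d=c$ and $q=p$, so Eq.~\eqref{eq:A} gives $\mu=p$. If $x+t+\max\{y,z\}=1$, then $r_-=r_+$. If $c=r_+$, then $\mu\le p$ and $F_-=0$, so $q-t=p$ and $\mu=p$. If $r_-=R_d$, then $r=R_d$.

Now suppose that none of the conditions~\eqref{eq:rigid} holds. Then $R_d>w>c$ and $\alpha_0,\beta_0<1$. If $r_+>w$, every $r$ in the nondegenerate interval $[\max\{w,r_-\},\min\{r_+,R_d\}]$ is realized. If $c>\max\{0,r_-\}$, then $txyz>0$ and $F_-<0$, so the interval in Eq.~\eqref{eq:qubit} is already nondegenerate.

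The remaining case is $r_+\le w$ and $c\le\max\{0,r_-\}$. Along the ray~\eqref{eq:ray}, $\gamma$ increases strictly and $\alpha_2\beta_2$ decreases to zero. Near the end of the ray, $m=-w^2\alpha_2\beta_2/\gamma$ lies in $[-w,0]$ and gives $\det H=0$, so $\ell\ge w$. There $r=\gamma-w^2\alpha_2^2\beta_2^2/\gamma$ is positive and strictly increasing. It covers a nondegenerate subinterval of $(c,r_+]$, which is realized by cases (2) and (3).\hfill$\square$

\section{Extremal Triples}
\label{app:extremal}

Equation~\eqref{eq:C} does not follow from the other conditions. Suppose $r_-\le c<r_+<w$, as happens for $w=\alpha_0=4/5$, $\beta_0=5/13$, and $c=1/2$. For $d\ge3$, the value $r=r_+$ satisfies Eqs.~\eqref{eq:base}--\eqref{eq:B}. Equality in the Cauchy--Schwarz inequality forces $m=w$ or $\alpha_2=\beta_2=0$, and the second option has $\Delta=r^2-w^2<0$. Hence $L=w-r<w-c$.

On the part of the boundary where $L=w-c$ and $0<c<r<w$, at least one of the following holds: a maximizer has $\alpha_1=\beta_1=0$; a maximizer lies on the hyperbola $\Delta=0$; or $L^2$ is a critical value of
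\begin{equation}
\Phi(k)=K(k)\Big[w\Big(k\alpha_0^2+\frac{\beta_0^2}{k}\Big)-2\alpha_0\beta_0\Big],\qquad
K(k)=w\Big[k(1-\alpha_0^2)+\frac{1-\beta_0^2}{k}\Big]-2(r-\alpha_0\beta_0).
\end{equation}
The critical points of $\Phi$ solve a quartic equation.

To prove this, note that $w-r<L<w$. A maximizer therefore has $|m|<w$ and $\det H\ne0$. It also has $\alpha_2\beta_2\ne0$, since otherwise $m=0$ would be admissible and give $\ell\ge w$. After changing the signs of $\beta_2$ and $m$ if necessary, the upper sign applies in Eq.~\eqref{eq:ell}. Suppose $\Delta>0$ and $(\alpha_1,\beta_1)\ne0$, and put $\eta=\alpha_2-\beta_2$. The Lagrange conditions are
\begin{gather*}
\nu^2\eta\alpha_1=\Lambda(w\alpha_2\beta_1-m\alpha_1\beta_2),\qquad
-\nu^2\eta\beta_1=\Lambda(w\alpha_1\beta_2-m\alpha_2\beta_1),\\
m-r-m\eta^2=-\Lambda\alpha_2\beta_2 .
\end{gather*}
The value $\Lambda=0$ would give $\ell=0$. So $\Lambda\ne0$, and $k=\beta_1/\alpha_1$ is finite and nonzero. The first two equations give $\Lambda\alpha_2=\eta(w/k-m)$ and $\Lambda\beta_2=\eta(m-wk)$, whence $\Lambda=w(k+1/k)-2m$. The equality in Eq.~\eqref{eq:adm} becomes $K=\nu^2\eta^2/\Lambda$, and the third equation becomes $m=r+K$. Hence $L^2=K^2+\Lambda K=\Phi(k)$. Finally, $\beta_1^2=k^2\alpha_1^2$ reads $\Lambda[k^2(1-\alpha_0^2)-(1-\beta_0^2)]=(1-k^2)K$, which is $\Phi'(k)=0$.\hfill$\square$

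\end{document}
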